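\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Bm}{\mathbf B_-}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\title[Zariski decompositions of generalised pairs]{Log minimal models and Zariski decompositions of generalised pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
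Let $(X,B+M)$ be a projective log canonical generalised pair whose nef part is an arbitrary nef $\R$-divisor. We show that it has a log minimal model if and only if $K_X+B+M$ birationally has a Nakayama-Zariski decomposition whose positive part is nef and whose negative part is Lipschitz under ample perturbation. The Lipschitz condition can be dropped when $K_X+B+M$ is big, or more generally a positive combination of pseudo-effective Cartier divisors, and a Fujita-Zariski decomposition is then enough. The decomposition itself cannot be dropped: in every dimension at least four we construct a plt polarized pair with $K_X+B+M$ big which has neither a birational Zariski decomposition nor a log minimal model.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$ throughout. Birkar and Hu proved that a projective log canonical (lc) pair $(X,B)$ has a log minimal model as soon as the pullback of $K_X+B$ to some resolution has a Nakayama-Zariski decomposition with nef positive part \cite[Theorem 1.1]{BH}. For the proof they introduced polarized pairs $(X,B+M)$, where $M$ is any nef $\R$-divisor, and these grew into the generalised pairs of \cite{BZ}. Their theorem has been extended to NQC generalised pairs, whose nef part is a positive combination of nef Cartier divisors (see \cite[Theorem 5.18]{TX}). When the boundary and the nef part are rational, the recent preprints \cite{O1,O2} give log minimal models under pseudo-effectivity alone. For arbitrary nef parts the closest earlier result is due to Hu \cite{Hu}. He obtains a minimal model from such a decomposition for klt pairs, and for lc pairs of dimension three, provided that the nef part or the positive part is log numerically effective.

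We determine exactly when an lc generalised pair has a log minimal model, in any dimension and with no condition on the nef part. Let $P$ and $N\ge0$ be $\R$-divisors on a smooth projective variety. We say that $N$ is \emph{$P$-exceptional} if for every $0\neq N'\ge 0$ supported on $\Supp N$ there is a numerical class $\gamma$ with
$$
P\cdot\gamma=0,\qquad N'\cdot\gamma<0,
$$
such that some component of $N$ contains a Zariski dense set of curves of class $\gamma$. Below, $\sigma_E$ is the asymptotic multiplicity along $E$.

\begin{thm}\label{t-1}
Let $(X,B+M)$ be a projective lc generalised pair with $D=K_X+B+M$ pseudo-effective. The following are equivalent.

(1) $(X,B+M)$ has a log minimal model.

(2) On some resolution $f\colon W\to X$ we have $f^*D=P+N$, where $P$ is nef and $N\ge0$ is $P$-exceptional.

(3) On some resolution $f\colon W\to X$ the positive part $P_\sigma(f^*D)$ is nef and, for some ample divisor $A$ on $W$,
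$$
N_\sigma(f^*D)-N_\sigma(f^*D+tA)=O(t)\qquad\text{as } t\to0^+ .
$$

(4) For every resolution $f\colon W\to X$ and every ample $A$ on $W$ there is $c>0$ such that
$$
\sigma_E(f^*D+tA)\ge(1-ct)\,\sigma_E(f^*D)
$$
for all $t>0$ and all prime divisors $E$ over $X$.

(5) For some log resolution $f\colon W\to X$ and some ample $A$ on $W$ there is $c>0$ such that
$$
\sigma_E(f^*D)-\sigma_E(f^*D+tA)\le ct\,\big(a(E,X,B+M)+\sigma_E(f^*D)\big)
$$
for all $t>0$ and all prime divisors $E$ over $X$.
\end{thm}

Condition (3) is the hypothesis of \cite[Theorem 1.1]{BH} together with a rate of convergence for finitely many numbers. Conditions (4) and (5) do not assume that any positive part is nef.

Often the rate is automatic. By analogy with NQC, we call $D$ \emph{PQC} if on some resolution $f^*D\equiv\sum r_jD_j$, where $r_j>0$ and the $D_j$ are pseudo-effective Cartier divisors. This holds if $D$ is big, if it is numerically equivalent to an effective $\R$-divisor, or if it is a pseudo-effective $\Q$-divisor. The next result extends both \cite[Theorem 1.1]{BH} and \cite[Theorem 1.2]{BH} to this class. It also extends the case of Hu's theorem concerning the positive part to lc pairs of every dimension, under a weaker hypothesis.

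\begin{thm}\label{t-2}
Let $(X,B+M)$ be a projective lc generalised pair such that $D=K_X+B+M$ is PQC. The following are equivalent.

(1) $D$ birationally has a Fujita-Zariski decomposition.

(2) $D$ birationally has a Nakayama-Zariski decomposition with nef positive part.

(3) $(X,B+M)$ has a log minimal model.

\noindent If $D$ is big, they are also equivalent to the birational existence of a CKM-Zariski decomposition.
\end{thm}

For PQC divisors, any obstruction to these conditions comes from the lc centres.

\begin{thm}\label{t-3}
In the setting of Theorem \ref{t-2}, write $f^*D\equiv\sum r_jD_j$ as above. Assume that $\sigma_E(D_j)=0$ for all $j$ whenever $E$ is a prime divisor over $X$ with $a(E,X,B+M)=\sigma_E(f^*D)=0$. Then $(X,B+M)$ has a log minimal model.
\end{thm}

The assumption is trivially satisfied for rational data, so this includes the existence of log minimal models in \cite{O2}. In general the obstruction does occur.

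\begin{thm}\label{t-4}
For every $n\ge4$ there are a projective log smooth plt pair $(X,B)$ of dimension $n$, with $B$ rational, and a nef and big $\R$-divisor $M$ on $X$, such that $K_X+B+M$ is big but none of the conditions of Theorem \ref{t-2} holds.
\end{thm}

So \cite[Conjecture 1.3]{BH}, which predicts a terminating log minimal model program (LMMP) for every $\Q$-factorial dlt polarized pair, fails even in the big case.

Section \ref{s-pol} contains two termination theorems. The first combines the index bound of Han, Qi and Zhuang \cite{HQZ} with a finiteness argument in the spirit of Hashizume \cite{Has}. The second adapts the method of Hacon and Wang \cite{HW}, which is based on work of OpenAI, to lc pairs and irrational classes. It uses a theorem of OpenAI (Theorem \ref{t-val}) and is needed only for Theorem \ref{t-3} and for the implication (1)$\implies$(2) of Theorem \ref{t-2} when $D$ is not big. Theorems \ref{t-1} and \ref{t-3} are proved in Section \ref{s-NZ}, Theorem \ref{t-2} in Section \ref{s-F}, and Theorem \ref{t-4} in Section \ref{s-ex}.

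\section{Preliminaries}

\textbf{Generalised pairs.}
A \emph{generalised pair} $(X,B+M)$ consists of a normal projective variety $X$, an $\R$-divisor $B\ge0$, and a nef $\R$-divisor $M'$ on a resolution $X'\to X$, with pushdown $M$, such that $D=K_X+B+M$ is $\R$-Cartier. On any birational model $Y$ we obtain $M_Y$ by pulling $M'$ back to a common resolution and pushing down. A \emph{log resolution} $f\colon W\to X$ is a log resolution of $(X,B)$ which dominates $X'$. The log discrepancy $a(E,X,B+M)$ is the log discrepancy of the sub-pair $(W,f^*D-K_W-M_W)$ at $E$, and lc and klt are defined accordingly. Our terminology for usual pairs follows \cite{KM}.

\medskip
\textbf{Log minimal models.}
Let $X\bir Y$ be a birational map to a normal projective variety. Let $B_Y$ be the birational transform of $B$ plus the reduced exceptional divisor of $Y\bir X$. As in \cite{BH}, we call $(Y,B_Y+M_Y)$ a \emph{log minimal model} of $(X,B+M)$ if

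$\bullet$ it is lc, and $(Y,B_Y)$ is $\Q$-factorial dlt,

$\bullet$ $K_Y+B_Y+M_Y$ is nef, and

$\bullet$ $a(E,X,B+M)<a(E,Y,B_Y+M_Y)$ for every prime divisor $E$ on $X$ which is exceptional$/Y$.

If $(X,B+M)$ is lc and $f\colon W\to X$ is a log resolution, we call $(W,B_W+M_W)$ a \emph{log smooth model}. Then
$$
K_W+B_W+M_W=f^*D+F
$$
with $F\ge0$ exceptional$/X$. By the definition, a log minimal model of a log smooth model is a log minimal model of $(X,B+M)$.

\medskip
\textbf{Asymptotic multiplicities.}
Let $W$ be smooth and projective, $A$ an ample divisor, $E$ a prime divisor over $W$, and $L$ a pseudo-effective $\R$-divisor. Put
$$
\sigma_E(L)=\lim_{t\to0^+}\inf\{\mult_EG\mid 0\le G\equiv L+tA\}.
$$
The Nakayama-Zariski decomposition is given by $N_\sigma(L)=\sum_{E\subset W}\sigma_E(L)E$ and $P_\sigma(L)=L-N_\sigma(L)$. We use the following facts freely; see \cite[Chapter III]{Nak}, \cite[Section 4]{BH} and \cite[Section 2]{ELMNP}.

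$\bullet$ $\sigma_E$ is a homogeneous subadditive function of the numerical class. It vanishes on nef classes, is unchanged by birational pullback, and satisfies $\sigma_E(L+tA)\to\sigma_E(L)$ as $t\to0^+$. If $G\ge0$, then $\sigma_E(G)\le\mult_EG$.

$\bullet$ $P_\sigma(L)$ is pseudo-effective, and so is its restriction to any prime divisor. If it is nef, then the decomposition commutes with pullback to higher resolutions.

$\bullet$ If $L$ is a pullback by a birational morphism $W\to Y$ and $F\ge0$ is exceptional$/Y$, then $\sigma_E(L+F)=\sigma_E(L)+\mult_EF$.

$\bullet$ Let $\Bm(L)$ be the union of the stable base loci of the $\Q$-divisors $L'$ with $L'-L$ ample. Then $\sigma_E(L)>0$ if and only if the centre of $E$ lies in $\Bm(L)$.

\medskip
\textbf{Rational decompositions.}
Suppose that $L$ is numerically a real combination of Cartier divisors $D_j$. Choosing a basis of the $\Q$-span of the coefficients, we can write $L\equiv\sum p_lV_l$, where the $V_l$ are integral combinations of the $D_j$ and the $p_l$ are linearly independent over $\Q$. We call this a \emph{rational decomposition} of $L$.

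\medskip
\textbf{Three estimates.}
A \emph{minimal curve} of an extremal contraction is a contracted curve of least degree with respect to an ample Cartier divisor.

\begin{lem}\label{l-length}
Let $(Y,B+M)$ be an lc generalised pair of dimension $n$ with $Y$ $\Q$-factorial klt, and let $\Gamma$ be a minimal curve of an extremal contraction of $Y$. Then $(K_Y+B+M)\cdot\Gamma\ge-2n$.
\end{lem}
\begin{proof}
For usual klt pairs this follows from the bound on the length of extremal rays \cite{Kaw}. If $H$ is ample and $0<\epsilon<1$, then $(1-\epsilon)(B+M)+\epsilon H$ is $\R$-linearly equivalent to a klt boundary. Let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{l-lct}
Let $(X,B)$ be a projective log smooth lc pair and $\mathcal K\subset N^1(X)$ a bounded set. There is $\eta>0$ such that $(X,B+\eta G)$ is lc for every $G\ge0$ whose class is in $\mathcal K$ and whose support contains no lc centre of $(X,B)$.
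\end{lem}
\begin{proof}
The multiplicities of these divisors at closed points are bounded by some $d>0$, so $(X,\frac1dG)$ is lc. By convexity $(X,B-\rddown B+\eta G)$ is lc for some $\eta>0$ independent of $G$. This settles the complement of $\rddown B$. Near a component $S$ of $\rddown B$, apply induction on dimension to $(S,(B-S)|_S)$ and then inversion of adjunction \cite{Kwk}.
\end{proof}

The next lemma is an algebraic form of \cite[Proposition 3.1]{HW}.

\begin{lem}\label{l-conv}
Let $V$ be smooth and projective, and let $F_1\le F_2\le\cdots$ be effective $\R$-divisors on resolutions $h_i\colon U_i\to V$, compared after pullback. Assume that there is an $\R$-divisor $H$ on $V$ with $h_i^*H-F_i$ nef for all $i$. Then for every $s>0$ and all $j\ge i\gg0$ we have
$$
s\mult_E(F_j-F_i)\le a(E,V,0)\quad\text{for all $E$ over $V$.}
$$
\end{lem}
\begin{proof}
We may assume that $F_i$ has simple normal crossing support and that $h_i^*H-F_i$ is also big. The ideals $\JJ_i=h_{i*}\OO(K_{U_i/V}-\rddown{sF_i})$ decrease. By Kawamata-Viehweg vanishing and Castelnuovo-Mumford regularity there is one line bundle $\mathcal L$ such that every $\JJ_i\otimes\mathcal L$ is globally generated. Hence the $\JJ_i$ stabilise, and it suffices to show
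$$
s\mult_EF_i-a(E,V,0)\le\mult_E\JJ_i\le s\mult_EF_i .
$$
The first inequality is the valuative description of $\JJ_i$. For the second, since $\sigma_E(h_i^*H-F_i)=0$, there are effective $\Q$-divisors $G$ on $V$ with $h_i^*G\ge sF_i$ and $\mult_EG$ arbitrarily close to $s\mult_EF_i$. The multiplier ideal $\JJ(G)$ is contained in $\JJ_i$. For divisible $k$, subadditivity \cite[Section 9.5]{Laz} gives $\OO(-kG)\subseteq\JJ(G)^k$. So $\mult_E\JJ_i\le\mult_EG$.
\end{proof}

\textbf{Cartier indices.}
The following is due to Han, Qi and Zhuang \cite{HQZ}; see also \cite[Lemma 5.1]{HH}. We recall the argument.

\begin{lem}\label{l-index}
Let $X\bir Y$ be a birational contraction of projective varieties of dimension $n$, with $X$ smooth and $Y$ $\Q$-factorial klt. Let $A$ be very ample on $X$ and $\beta>0$. Assume that $(Y,\beta G_Y)$ is lc for every $0\le G\sim_\Q A$. Then the Cartier index of every Weil divisor on $Y$ divides $\rddown{n^n/\beta^n}!$.
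\end{lem}
\begin{proof}
Let $v$ be a valuation centred at a closed point $y\in Y$, with finite log discrepancy $a$. For divisible $m$, a trivialisation of $mA_Y$ embeds $H^0(X,mA)$ in $\OO_{Y,y}$, and $v\le ma/\beta$ on its nonzero elements. Counting dimensions gives $a^n\vol(v)\ge\beta^nA^n$. So the normalised volume of $y\in Y$ is at least $\beta^n$. By \cite[Corollary 1.4]{XZ}, an index one cover at $y$ has degree at most $n^n/\beta^n$.
\end{proof}

We quote the next theorem, which is due to OpenAI, from \cite[Theorem 4.1]{HW}. A \emph{divisorial valuation} is a positive multiple of some $\mult_E$. Log discrepancies and the other functions of $E$ used below extend to these by homogeneity.

\begin{thm}\label{t-val}
Let $(U_k,o_k)$ be a sequence of algebraic Gorenstein klt germs of a fixed dimension at least two. Suppose that a finite cyclic group acts on an affine representative of $U_k$, fixes $o_k$, and admits a semi-invariant generator of the canonical sheaf. Let $\gamma_k$ be an element of this group. After passing to a subsequence, there are an integer $e>0$ and divisorial valuations $w_k$ centred at $o_k$, with bounded log discrepancies, such that
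$$
w_k(h)\equiv e\theta\pmod\Z
$$
for every nonzero semi-invariant rational function $h$ whose character takes the value $\exp(2\pi\sqrt{-1}\,\theta)$ at $\gamma_k$.
\end{thm}

\section{Polarized pairs}\label{s-pol}

In this section $(X,B+M)$ is a \emph{log smooth polarized pair}: $(X,B)$ is a projective log smooth lc pair of dimension $n$, and $M$ is a nef $\R$-divisor on $X$. We assume that $D=K_X+B+M$ is pseudo-effective, and we write $a(E)=a(E,X,B)$.

\medskip
\textbf{The LMMP.}
Let $A$ be ample. For each $t>0$, the divisor $B+M+tA$ is $\R$-linearly equivalent to a big klt boundary, and also to a dlt boundary containing $B$. So we can run an LMMP on $D$ \cite[Section 3]{BH}. Any finite sequence of steps $X\bir Y$ is also an LMMP on $D+tA$ for small $t$, and $(Y,B_Y)$ is $\Q$-factorial dlt. Given a common resolution $p\colon U\to X$, $q\colon U\to Y$ and an $\R$-divisor $L$ on $X$, put
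$$
\ell_E(L)=\mult_E(p^*L-q^*L_Y).
$$
By the negativity lemma, $\ell_E$ is a linear function on $N^1(X)$, and $\ell_E(D+tA)\ge0$ for all small $t\ge0$. As $\ell_E(G)\le\mult_EG$ for $G\ge0$, we have
\begin{equation}\label{e-ell}
\ell_E(L)\le\sigma_E(L)\quad\text{for pseudo-effective $L$.}
\end{equation}
In particular $\ell_E\le0$ on nef classes. We have $a(E,Y,B_Y+M_Y)=a(E)+\ell_E(D)$, and since $\ell_E(M)\le0$,
\begin{equation}\label{e-disc}
a(E,Y,0)\ge a(E)+\ell_E(D)+\mult_EB_Y .
\end{equation}

Now let $X=X_0\bir X_1\bir\cdots$ be an LMMP on $D$ with scaling of $A$. We write $L_{X_i}$ for pushdowns, $\ell_{i,E}$ for the function attached to $X_i$, and $\lambda_i$ for the least $t\ge0$ with $D_{X_i}+tA_{X_i}$ nef. By \cite[Corollary 1.4.2]{BCHM}, either the LMMP ends with a log minimal model, or the $\lambda_i$ are positive and decrease to $0$. The map $X\bir X_i$ is $(D+\lambda_iA)$-nonpositive, so
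\begin{equation}\label{e-eq}
\ell_{i,E}(D+\lambda_iA)=\sigma_E(D+\lambda_iA).
\end{equation}
The left side vanishes for divisors on $X$ which are not contracted. Hence every component of $N_\sigma(D)$ is contracted after finitely many steps. In intersection numbers we often omit the subscript $X_i$.

\begin{thm}\label{t-lip}
Put $b(E)=a(E)+\sigma_E(D)$. Assume that there are an ample divisor $A$ and $c>0$ with
$$
\sigma_E(D)-\sigma_E(D+tA)\le ct\,b(E)
$$
for all $t>0$ and all $E$ over $X$. Then $(X,B+M)$ has a log minimal model.
\end{thm}
\begin{proof}
Adding an ample class does not increase $\sigma_E$, so up to changing $c$ the assumption is independent of $A$. We take $A=H_1+\dots+H_\rho$, where the $H_s$ are very ample and form a basis of $N^1(X)$. Suppose that an LMMP on $D$ with scaling of $A$ is infinite. Put $\eta=1/(2c)$. We consider only $i$ so large that $\lambda_i\le\eta/2$ and all the remaining steps are flips.

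\emph{Step 1: log discrepancies.} Fix $E$ and put $\mu=-\ell_{i,E}(A)\ge0$. By \eqref{e-ell} and \eqref{e-eq},
$$
\lambda_i\mu=\ell_{i,E}(D)-\sigma_E(D+\lambda_iA)\le c\lambda_i\,b(E).
$$
Moreover $\ell_{i,E}(D)\ge\sigma_E(D+\lambda_iA)\ge\sigma_E(D)-c\lambda_ib(E)$. Therefore
\begin{equation}\label{e-mu}
\mu\le c\,b(E),\qquad a(E)+\ell_{i,E}(D)\ge\tfrac12b(E).
\end{equation}
Let $H$ be $A$ or one of the $H_s$. Then $A-H$ is nef, so $\ell_{i,E}(H)\ge-\mu$ and $a(E)+\ell_{i,E}(D+\eta H)\ge0$. Thus the generalised pair on $X_i$ with boundary $B_{X_i}$ and nef part $M+\eta H$ is lc.

\emph{Step 2: Cartier indices.} Choose $k>0$ with $B+kA$ ample. Then $\ell_{i,E}(B)\le k\mu$, so
$$
a(E,X,0)=a(E)+\mult_EB\le b(E)+\mult_EB_{X_i}+k\mu .
$$
Let $0\le G\sim_\Q A$. Its multiplicities at closed points are at most $A^n$, hence $\mult_EG\le A^n\,a(E,X,0)$. By \eqref{e-mu} and \eqref{e-disc} there is a constant $c'$, independent of $i$, $E$ and $G$, such that
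$$
\mult_EG_{X_i}=\mult_EG+\mu\le c'\big(b(E)+\mult_EB_{X_i}\big)\le2c'\,a(E,X_i,0).
$$
By Lemma \ref{l-index}, there is an integer $I>0$, independent of $i$, such that $I$ times any Weil divisor on $X_i$ is Cartier.

\emph{Step 3: flipped curves.} Let $\Gamma\subset X_{i+1}$ be a minimal curve of the flipped contraction of $X_i\bir X_{i+1}$. Then $D\cdot\Gamma=-\lambda_iA\cdot\Gamma>0$. By Step 1 and Lemma \ref{l-length}, $(D+\eta H)\cdot\Gamma\ge-2n$ for each $H$ as above. Taking $H=A$ gives $A\cdot\Gamma\ge-4n/\eta$, so $D\cdot\Gamma\le2n$. Taking $H=H_s$ now gives $H_s\cdot\Gamma\ge-4n/\eta$. Since $\sum_sH_s\cdot\Gamma<0$, the numbers $H_s\cdot\Gamma$ are bounded independently of $i$. They lie in $\frac1I\Z$, and they determine $\lambda_i=-(D\cdot\Gamma)/(A\cdot\Gamma)$. So the $\lambda_i$ take finitely many values, a contradiction.
\end{proof}

\textbf{Tame pairs.}
We call $(X,B+M)$ \emph{tame} if $D\equiv\sum r_jD_j$, where $r_j>0$, the $D_j$ are pseudo-effective Cartier divisors, and no $\Bm(D_j)$ contains an lc centre of $(X,B)$.

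\begin{lem}\label{l-tame}
Assume that $D\equiv\sum r_jD_j$ with $r_j>0$ and $D_j$ pseudo-effective Cartier. After a sequence of blowups of lc centres, pulling back $K_X+B$, $M$ and the $D_j$, there is a reduced divisor $T\le\rddown B$ such that

(1) each component of $T$ is a component of some $N_\sigma(D_j)$, and

(2) for all small $\epsilon>0$ the pair $(X,B-\epsilon T+M)$ is tame, with respect to divisors whose span contains the $D_j$.
\end{lem}
\begin{proof}
Let $Z$ be the union of the lc centres which lie in some $\Bm(D_j)$. Blow up these centres in order of increasing dimension, and let $T$ be the reduced inverse image of $Z$. It is a divisor contained in the new $\rddown B$, and (1) holds. An lc centre of $(X,B-\epsilon T)$ is not contained in $T$. It therefore maps onto an lc centre not contained in $Z$, and it lies in no $\Bm(D_j)$.

Let $T_j$ be the sum of the common components of $T$ and $N_\sigma(D_j)$, and fix a small rational $\delta>0$. For small $t$, every effective divisor numerically equivalent to $D_j+tA$ contains $\delta T_j$. So $D_j-\delta T_j$ is pseudo-effective and $\sigma_E(D_j-\delta T_j)\le\sigma_E(D_j)$ for all $E$. Now
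$$
D-\epsilon T\equiv\sum r_j(D_j-\delta T_j)+\Big(\delta\sum r_jT_j-\epsilon T\Big),
$$
and for small $\epsilon$ the last term is a positive combination of all the components of $T$. Clearing denominators gives (2).
\end{proof}

\begin{lem}\label{l-bound}
Let $(X,B+M)$ be tame. There is $C>0$ such that, for every finite sequence of steps $X\bir Y$ of an LMMP on $D$ and every $j$,

(1) $|\ell_E(D_j)|\le C\,a(E)$ for all $E$ over $X$, and

(2) $|D_j\cdot\Gamma|\le C$ for every minimal curve $\Gamma$ of a $D_Y$-negative extremal contraction of $Y$.
\end{lem}
\begin{proof}
For $0<t\le1$ choose $0\le G_{j,t}\equiv D_j+tA$ containing no lc centre. By Lemma \ref{l-lct}, $\mult_EG_{j,t}\le a(E)/\eta$ with $\eta$ independent of $j,t,E$. So $\ell_E(D_j)\le a(E)/\eta$. As $\sum r_j\ell_E(D_j)\ge0$, we get (1) for some $C$.

Put $\delta=(C+1/\eta)^{-1}$. The generalised pair on $Y$ whose boundary is the pushdown of $B+\delta G_{j,t}$ and whose nef part is $M$ has log discrepancies
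$$
a(E)-\delta\mult_EG_{j,t}+\delta\,\ell_E(D_j)+\ell_E(D+\delta tA).
$$
These are nonnegative for small $t$. Lemma \ref{l-length}, with $t\to0$, gives $(D+\delta D_j)\cdot\Gamma\ge-2n$. Hence $D_j\cdot\Gamma\ge-2n/\delta$ for all $j$. As $\sum r_jD_j\cdot\Gamma<0$, we get (2) after enlarging $C$.
\end{proof}

The next proof follows the plan of \cite{HW}. The differences are that convergence is measured against $a(E)$, which vanishes at lc places, and that several Cartier indices must be bounded together.

\begin{thm}\label{t-tame}
If $(X,B+M)$ is tame, then every LMMP on $D$ with scaling of an ample divisor $A$ terminates.
\end{thm}
\begin{proof}
Suppose that the LMMP is infinite. If $a(E)=0$, then $\ell_{i,E}(D)=0$ by Lemma \ref{l-bound}. So each $X\bir X_i$ is an isomorphism at the generic point of every lc centre. A \emph{stratum} will mean $X$ or an lc centre. For a stratum $V$, write $K_V+B_V=(K_X+B)|_V$. Its birational transform $V_i\subset X_i$ is normal, because $(X_i,B_{X_i})$ is dlt.

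\emph{Step 1: uniform convergence.} Put $L_j=D+\lambda_jA$. For $i\le j$ let
$$
F_{ij}=p^*L_j-q^*L_{j,X_i}\ge0
$$
on a common resolution which is an isomorphism over the generic points of the strata. For $i\le i'\le j$ we have $F_{ii}\le F_{ij}\le F_{i'j}\le F_{jj}$. Given a prime divisor $E$ over a stratum $V$, let $F_{ij}(E)$ be the multiplicity along $E$ of the restriction of $F_{ij}$ to the birational transform of $V$.

Fix $m>0$. We claim that for each stratum $V$ there is $i$ such that
\begin{equation}\label{e-star}
m\big(F_{jj}(E)-F_{ij}(E)\big)\le a(E,V,B_V)+F_{ij}(E)
\end{equation}
for all $j\ge i$ and all $E$ over $V$. Note that the inequality persists when $i$ increases.

We first interpret \eqref{e-star}. The divisor $M+\lambda_jA$ is ample on $X$, and $L_{j,X_j}$ is semi-ample by the base point free theorem. On a common resolution of $X$, $X_i$ and $X_j$, take a general effective $\Theta$ with small coefficients which is $\R$-linearly equivalent to the sum of the pullbacks of $M+\lambda_jA$ and $mL_{j,X_j}$. Put $\Delta=B_{X_i}+q_*\Theta$. Then $K_{X_i}+\Delta\sim_\R(m+1)L_{j,X_i}$ and
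$$
q^*(K_{X_i}+\Delta)=p^*(K_X+B)+\Theta-F_{ij}+m(F_{jj}-F_{ij}).
$$
The divisor $q_*\Theta$ contains no $V_i$, so adjunction gives pairs $(V_i,\Delta_{V_i})$ with $\Delta_{V_i}\ge0$. If \eqref{e-star} holds for all $E$ over $V$, then $(V_i,\Delta_{V_i})$ is lc by Bertini's theorem. Conversely, if this pair is lc at the generic point of the centre of $E$, then \eqref{e-star} holds for $E$.

We prove the claim by induction on $\dim V$, the case of a point being empty. Choose $i_0$ which works for all strata of codimension one in $V$. Let $Z\subset V_{i_0}$ be the union of their birational transforms. By inversion of adjunction \cite{Kwk}, for each $j\ge i_0$ the pair $(V_{i_0},\Delta_{V_{i_0}})$ is lc near $Z$. So \eqref{e-star} holds for all $j\ge i\ge i_0$ whenever the centre of $E$ on $V_{i_0}$ meets $Z$.

Now suppose that this centre misses $Z$. The function $a(\,\cdot\,,V,B_V)+F_{i_0i_0}(\cdot)$ is the log discrepancy of a fixed log smooth lc sub-pair over $V_{i_0}$. Its lc places are lc places of $(V,B_V)$, so their centres lie in $Z$. Hence there is $\delta>0$, independent of $E$, with
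$$
a(E,V,B_V)+F_{i_0i_0}(E)\ge\delta\,a(E,V,0).
$$
The divisors $p^*L_0-F_{jj}$ are nef, so Lemma \ref{l-conv} applies on $V$. It gives $m(F_{jj}(E)-F_{ii}(E))\le\delta\,a(E,V,0)$ for $j\ge i\gg0$. This proves the claim.

Take $V=X$ and let $j\to\infty$. By \eqref{e-eq} and Lemma \ref{l-bound}(1), there are numbers $\epsilon_i\to0$ with
\begin{equation}\label{e-unif}
0\le\sigma_E(D)-\ell_{i,E}(D)\le\epsilon_i\,a(E)\quad\text{for all $E$ over $X$.}
\end{equation}
Let $\Gamma_i\subset X_i$ be a minimal curve of the contraction in the $i$-th step. For $i\gg0$, Lemma \ref{l-length} applied to $(X_i,\Delta)$ gives $(m+1)L_j\cdot\Gamma_i\ge-2n$ for all $j\ge i$. As $m$ was arbitrary,
\begin{equation}\label{e-zero}
D\cdot\Gamma_i<0\quad\text{and}\quad D\cdot\Gamma_i\to0 .
\end{equation}

\emph{Step 2: a countable set of limits.} We show that there is a countable set $\mathcal E\subset\R$ containing every limit $\lim_k\sigma_{v_k}(D)$, where the $v_k$ are integer-valued divisorial valuations with $a(v_k)$ bounded.

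Choose a tower of log smooth pairs $(W_i,\Sigma_i)$ with $(W_0,\Sigma_0)=(X,\Supp B)$, such that $W_i$ dominates $W_{i-1}$ and $X_i$. We take $\Sigma_i$ reduced and containing the inverse image of $\Sigma_{i-1}$, the exceptional divisors over $W_{i-1}$, and the support of $p^*D-q^*D_{X_i}$. For an integer-valued $v$, the numbers $d_i(v)=a(v,W_i,\Sigma_i)$ are nonnegative integers which do not increase with $i$, and $d_0(v)\le a(v)$.

Let $\tau_i(v)$ be the monomial valuation at the smallest stratum of $(W_i,\Sigma_i)$ containing the centre of $v$ which agrees with $v$ on the components of $\Sigma_i$. It may be trivial. Then $v$ and $\tau_i(v)$ give the same value of $\ell_i(D)$, we have $a(\tau_i(v))\le a(v)$, and
$$
d_h(\tau_i(v))=d_h(v)-d_i(v)\quad\text{for } h\le i .
$$
So if $d_i(v)=d_h(v)$, then $\tau_i(v)$ is monomial for $(W_h,\Sigma_h)$ and equals $\tau_h(v)$. In that case \eqref{e-unif} gives
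\begin{equation}\label{e-ret}
|\sigma_v(D)-\sigma_{\tau_h(v)}(D)|\le\epsilon_i\,a(v).
\end{equation}

Given $v_k$, pass to a diagonal subsequence so that for each $i$ the number $d_i(v_k)$ is eventually a constant $d_i$. Choose $h$ with $d_i=d_h$ for all $i\ge h$. By \eqref{e-ret}, replacing $v_k$ with $\tau_h(v_k)$ does not change the limit. We may assume that these monomial valuations are centred at one stratum of $(W_h,\Sigma_h)$ and that their weight vectors converge to some $w$ with entries in $\N\cup\{\infty\}$. Since $\sigma_v(D)$ is nondecreasing in each weight, the limit is the supremum of $\sigma_v(D)$ over the integral weight vectors which are at most $w$. It depends only on $h$, the stratum and $w$, for which there are countably many choices.

\emph{Step 3: Cartier indices.} Take a rational decomposition $D\equiv\sum_{l=1}^rp_lQ_l$, with the $Q_l$ integral combinations of the $D_j$. We show that the Cartier indices of the $Q_{l,X_i}$ are bounded. Otherwise there are points $x_k\in X_{i_k}$, with $i_k\to\infty$, at which the largest of these indices tends to infinity.

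Let $\Lambda_k$ be the finite subgroup of the local class group at $x_k$ generated by the canonical divisor and the $Q_{l,X_{i_k}}$. Let $(U_k,o_k)\to(X_{i_k},x_k)$ be the associated abelian cover. It is \'etale in codimension one, and $o_k$ is the only point over $x_k$. The germ $U_k$ is Gorenstein klt with a semi-invariant canonical generator, and $Q_{l,X_{i_k}}$ pulls back to the divisor of a semi-invariant rational function $g_{l,k}$. The characters of the $g_{l,k}$ map the Galois group onto a finite subgroup $\Pi_k\subset(\R/\Z)^r$, and $|\Pi_k|\to\infty$.

Passing to a subsequence, the $\Pi_k$ converge in the Hausdorff metric to a closed subgroup. This subgroup is infinite, since the $\Pi_k$ contain nonzero elements tending to $0$ together with all their multiples. So it contains a circle $\{\alpha u\mid\alpha\in\R\}$ with $0\neq u\in\Z^r$.

Fix $\alpha\in\R$ and choose Galois elements $\gamma_k$ whose images tend to $\alpha u$. Apply Theorem \ref{t-val} to the cyclic groups they generate, and let $v_k$ be the restriction of $w_k$ to $\C(X)$. It is an integer-valued divisorial valuation. By \eqref{e-disc},
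$$
a(v_k)\le a(v_k,X_{i_k},0)=a(w_k,U_k,0),
$$
which is bounded. By Lemma \ref{l-bound}(1), the numbers
$$
\ell_{i_k,v_k}(Q_l)=v_k(Q_l)-w_k(g_{l,k})
$$
are bounded. Since $v_k(Q_l)\in\Z$, along a subsequence they converge to $z_l-e\alpha u_l$ for some integers $z_l$. By \eqref{e-unif} and Step 2,
$$
\sum p_lz_l-e\alpha\sum p_lu_l\in\mathcal E .
$$
As $\sum p_lu_l\ne0$, this leaves only countably many possibilities for $\alpha$. But $\alpha$ was arbitrary, so the indices are bounded.

By Lemma \ref{l-bound}(2), the numbers $Q_l\cdot\Gamma_i$ now take finitely many values. So does $D\cdot\Gamma_i$, contrary to \eqref{e-zero}.
\end{proof}

\section{Nakayama-Zariski decompositions}\label{s-NZ}

Let $L$ and $N\ge0$ be $\R$-divisors on a smooth projective variety $W$. We say that $N$ is \emph{linearly fixed} in $L$ if there are an ample divisor $A$ and $c>0$ such that
$$
0\le G\equiv L+tA,\ \ t>0\quad\implies\quad G\ge(1-ct)N .
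$$

\begin{lem}\label{l-fixed}
(1) Let $N$ be linearly fixed in $L$, let $h\colon U\to W$ be a resolution, and let $A'$ be any $\R$-divisor on $U$. Then there is $c'>0$ such that every $0\le G\equiv h^*L+tA'$ with $t>0$ satisfies $G\ge(1-c't)h^*N$.

(2) If $N$ is $P$-exceptional, then it is linearly fixed in $P+N$.

(3) If $P$ is a pullback by a birational morphism $g\colon W\to Y$ and $N\ge0$ is exceptional$/Y$, then $N$ is $P$-exceptional.
\end{lem}
\begin{proof}
(1) Choose $k>0$ and $0\le F\equiv kh^*A-A'$. The effective divisor $G+tF\equiv h^*(L+ktA)$ is the pullback of its pushdown, by the negativity lemma. So $G+tF\ge(1-ckt)h^*N$. Now compare coefficients along the components of $h^*N$.

(2) The effective divisors supported on $\Supp N$ with largest coefficient $1$ form a compact set. So there are $\epsilon>0$ and finitely many classes $\gamma_s$ as in the definition, with corresponding components $E_s$, such that
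$$
\min_sN'\cdot\gamma_s\le-\epsilon\|N'\|
$$
for all $N'\ge0$ supported on $\Supp N$. Here $\|N'\|$ is the largest coefficient. An effective divisor not containing $E_s$ is nonnegative on $\gamma_s$.

Let $0\le G\equiv P+N+tA$. Write $G-N=G'-N'$, where $G',N'\ge0$ have no common component. If $N'\ne0$, choose $s$ attaining the minimum. Then $E_s$ is a component of $N'$, hence not of $G'$. Therefore
$$
0\le G'\cdot\gamma_s=(P+N'+tA)\cdot\gamma_s\le-\epsilon\|N'\|+tA\cdot\gamma_s .
$$
So $\|N'\|=O(t)$ uniformly in $G$, and $G\ge N-N'$.

(3) This is a form of the negativity lemma. Cutting by general hyperplane sections of $Y$ and then of $W$ reduces it to surfaces, and shows that any nonzero effective exceptional $N'$ has a component covered by curves which are contracted by $g$ and negative on $N'$; cf. \cite[Lemma 3.6.2]{BCHM}. There are only countably many classes of curves, so those of one class are dense in that component.
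\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}]
(1)$\implies$(2). Let $(Y,B_Y+M_Y)$ be a log minimal model, and let $f\colon W\to X$, $g\colon W\to Y$ be a common log resolution. Put $P=g^*(K_Y+B_Y+M_Y)$ and $N=f^*D-P$. The coefficient of $E$ in $N$ is
$$
a(E,Y,B_Y+M_Y)-a(E,X,B+M).
$$
So $f_*N\ge0$, and $N\ge0$ by the negativity lemma. For $E$ on $Y$ this coefficient is at most $0$, so $N$ is exceptional$/Y$. Apply Lemma \ref{l-fixed}(3).

(2)$\implies$(3). By Lemma \ref{l-fixed}(2) and the nefness of $P$,
$$
(1-ct)N\le N_\sigma(f^*D+tA)\le N .
$$
Hence $N_\sigma(f^*D)=N$, and (3) holds.

(3)$\implies$(4). Condition (3) implies that $N=N_\sigma(f^*D)$ is linearly fixed in $f^*D$. Let $A'$ be an ample divisor on any resolution of $X$. Apply Lemma \ref{l-fixed}(1) on a common resolution. Omitting pullbacks, we get
$$
\sigma_E(D+tA')\ge(1-c't)\mult_EN=(1-c't)\,\sigma_E(D)
$$
for all $E$ over $X$.

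(4)$\implies$(5). This holds because $a(E,X,B+M)\ge0$.

(5)$\implies$(1). Consider the log smooth model, with
$$
D_W=K_W+B_W+M_W=f^*D+F .
$$
We have $\sigma_E(D_W)=\sigma_E(f^*D)+\mult_EF$ and $a(E,W,B_W)=a(E,X,B+M)-\mult_EF$. Thus
$$
b(E):=a(E,W,B_W)+\sigma_E(D_W)=a(E,X,B+M)+\sigma_E(f^*D),
$$
and $\mult_EF\le b(E)$.

By Lemma \ref{l-fixed} there is $c'>0$ such that $G-(1-c't)F$ is effective whenever $0\le G\equiv D_W+tA$. Its class is $f^*D+t(A+c'F)$. Choosing $k$ with $kA-A-c'F$ ample, we obtain
$$
\sigma_E(D_W+tA)\ge(1-c't)\mult_EF+\sigma_E(f^*D+ktA).
$$
Hence $\sigma_E(D_W)-\sigma_E(D_W+tA)\le(c'+ck)\,t\,b(E)$. By Theorem \ref{t-lip}, $(W,B_W+M_W)$ has a log minimal model, and so does $(X,B+M)$.
\end{proof}

Condition (2) of Theorem \ref{t-1} does not involve the boundary. So we may verify it by running an LMMP for a different pair, as we do in the next two proofs. The $P$-trivial LMMP in the first is modelled on \cite[Theorem 3.2]{BH}; see also \cite{HL,Hu}.

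\begin{thm}\label{t-pqc}
Let $(X,B+M)$ be a projective lc generalised pair. If $D=K_X+B+M$ is PQC and birationally has a Nakayama-Zariski decomposition with nef positive part, then $(X,B+M)$ has a log minimal model.
\end{thm}
\begin{proof}
Passing to a log smooth model, we may assume that $(X,B+M)$ is a log smooth polarized pair, that $P=P_\sigma(D)$ is nef, and that $D\equiv\sum r_jD_j$ on $X$. By subadditivity, each component $E$ of $N=N_\sigma(D)$ occurs in some $N_\sigma(D_j)$. Splitting a small rational multiple of $E$ off this $D_j$, we may assume that the components of $N$ are among the $D_j$. Then $P$ is in the span of the $D_j$.

Apply Lemma \ref{l-tame}, pulling back $P$ and $N$ as well. Fix a small $\epsilon>0$, less than every nonzero coefficient of $N$, and put $D'=D-\epsilon T$. Take a rational decomposition $P\equiv\sum p_lV_l$ in terms of the divisors which make $(X,B-\epsilon T+M)$ tame. By Lemma \ref{l-bound}(2), there is $C$ such that $|V_l\cdot\Gamma|\le C$ for every minimal curve $\Gamma$ of a $D'$-negative extremal contraction in any LMMP on $D'$. Choose $\alpha>0$ so large that no number $\sum p_lz_l$ with $z_l\in\Z$ and $|z_l|\le C$ lies in the interval $(0,2n/\alpha)$, where $n=\dim X$.

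Run an LMMP on $D'+\alpha P$ with scaling of an ample divisor. We claim that every $V_l$ is numerically trivial on every contracted ray. Assume this up to a model $Y$. Then the $V_{l,Y}$ are Cartier by the contraction theorem, $P_Y$ is nef, and $X\bir Y$ is an LMMP on $D'$. Let $\Gamma$ be a minimal curve of the next contraction. By Lemma \ref{l-length},
$$
0\le\alpha P\cdot\Gamma<-D'\cdot\Gamma\le2n .
$$
The $V_l\cdot\Gamma$ are integers of absolute value at most $C$, so $P\cdot\Gamma=0$ by the choice of $\alpha$. The claim follows from the linear independence of the $p_l$.

From $(1+\alpha)D=(D'+\alpha P)+\epsilon T+\alpha N$ and subadditivity we get
$$
N_\sigma(D'+\alpha P)\ge N-\epsilon T .
$$
So after finitely many steps we reach a model $Y$ on which all of $N$ is contracted. On a common resolution $p^*D=q^*P_Y+p^*N$, where $P_Y$ is nef and $p^*N$ is exceptional$/Y$. We conclude by Lemma \ref{l-fixed}(3) and Theorem \ref{t-1}.
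\end{proof}

\begin{proof}[Proof of Theorem \ref{t-3}]
Pass to a log smooth model, with adjoint divisor $f^*D+F$, and add the components of $F$ to the $D_j$. The hypothesis is preserved. Indeed, if $a(E,W,B_W)=\sigma_E(f^*D+F)=0$, then $\mult_EF=0$, and hence $a(E,X,B+M)=\sigma_E(f^*D)=0$. So we may assume that we are in the situation of Lemma \ref{l-tame}.

By part (1) of that lemma and the hypothesis, every component of $T$ occurs in $N_\sigma(D)$. For small $\epsilon$ it then occurs in $N_\sigma(D-\epsilon T)\ge N_\sigma(D)-\epsilon T$. By Theorem \ref{t-tame}, an LMMP on $D-\epsilon T$ ends with a model $Y$ on which this divisor is nef, and it contracts $T$. On a common resolution, $p^*D$ is therefore the sum of the pullback of a nef divisor on $Y$ and an effective divisor exceptional$/Y$. Apply Lemma \ref{l-fixed}(3) and Theorem \ref{t-1}.
\end{proof}

\section{Fujita and CKM Zariski decompositions}\label{s-F}

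Let $L=P+N$ on a smooth projective variety $W$, with $P$ nef and $N\ge0$. This is a \emph{Fujita-Zariski decomposition} if $h^*N\le N'$ whenever $h^*L=P'+N'$ on a higher birational model, with $P'$ nef and $N'\ge0$. It is a \emph{CKM-Zariski decomposition} if $H^0(W,\rddown{mP})=H^0(W,\rddown{mL})$ for all $m\in\N$. A divisor has a decomposition \emph{birationally} if its pullback to some resolution does.

We always have $N\ge N_\sigma(L)$. Since a decomposition with $P_\sigma(L)$ nef commutes with pullback, it is a Fujita-Zariski decomposition. It is also a CKM-Zariski decomposition, because every effective divisor linearly equivalent to $mL$ contains $mN_\sigma(L)$.

\begin{proof}[Proof of Theorem \ref{t-2}]
Conditions (2) and (3) are equivalent by Theorems \ref{t-1} and \ref{t-pqc}, and they imply the others by the preceding remarks.

Suppose that $L=f^*D$ is big, and put
$$
N_m=\tfrac1m\big(\Fix|\rddown{mL}|+mL-\rddown{mL}\big).
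$$
Then $N_m\to N_\sigma(L)$ by \cite[Chapter III]{Nak}. If $L=P+N$ is a CKM-Zariski decomposition, then $N\le N_m$ by definition. If it is a Fujita-Zariski decomposition, the same inequality follows by resolving the base locus of $|\rddown{mL}|$. In both cases $N=N_\sigma(L)$. This finishes the big case.

It remains to prove (1)$\implies$(2) in general. A Fujita-Zariski decomposition $f^*D=P+N$ on a log resolution gives one of $f^*D+F$ with the same positive part. Indeed, if $h^*(f^*D+F)=P'+N'$ with $P'$ nef and $N'\ge0$, then $N'\ge h^*F$ by the negativity lemma. So we may assume that $D=P+N$ is a Fujita-Zariski decomposition and that we are in the situation of Lemma \ref{l-tame}.

Fix a small $\epsilon_0>0$ and let $0<\epsilon\le\epsilon_0$. By Theorem \ref{t-tame}, the positive part of $D-\epsilon T$ is nef on some resolution. The Fujita property and convexity give
$$
N\le N_\sigma(D-\epsilon T)+\epsilon T\le\Big(1-\frac{\epsilon}{\epsilon_0}\Big)N_\sigma(D)+\frac{\epsilon}{\epsilon_0}N_\sigma(D-\epsilon_0T)+\epsilon T .
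$$
Letting $\epsilon\to0$, we get $N=N_\sigma(D)$.
\end{proof}

\section{Pairs with no Zariski decomposition}\label{s-ex}

We first find a threefold on which the rate in Theorem \ref{t-1}(3) fails. We then pass to a $\PP^1$-bundle, a device familiar from \cite{Cut,Les,Nak}.

\medskip
\textbf{A threefold.}
Let $C$ be the elliptic curve with an automorphism of order three fixing the origin, and let $\mu_3$ act diagonally on $C^3$. Let $U$ be the blowup of the $27$ fixed points, and let $u\colon U\to V=U/\mu_3$ be the quotient. Then $V$ is smooth and $K_V\sim0$ \cite{Bea}.

The birational transform $\tilde S\subset U$ of $C^2\times\{0\}$ is the blowup $\nu\colon\tilde S\to C^2$ of nine points. If $e$ is the sum of the exceptional curves, then $\tilde S|_{\tilde S}\sim-e$. The image $S=u(\tilde S)$ is a smooth prime divisor with $u^*S=\tilde S$.

The abelian surface $C^2$ has Picard number four, so it carries a nef class $L$ with $L^2=0$ which spans an irrational ray. By the Hodge index theorem $L$ is positive on every curve. Since $\mu_3$ acts by scalars, it acts trivially on $N^1(C^2)$. So the pullback of $L$ to $U$ by the first two projections is numerically $u^*P$ for a nef $\R$-divisor $P$ on $V$. Fix an ample Cartier divisor $A$ on $V$, and put
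$$
D_V=P+\tfrac12S\sim K_V+\tfrac12S+P,\qquad\varphi(t)=\sigma_S(D_V+tA).
$$

\begin{lem}\label{l-three}
We have $N_\sigma(D_V)=\frac12S$. There is no $c>0$ such that $\varphi(t)\ge\frac12(1-ct)$ for all $t>0$.
\end{lem}
\begin{proof}
As $P$ is nef, $P_\sigma(D_V)=P+\delta S$ for some $\delta\ge0$. Its restriction to $S$ is pseudo-effective, so $\nu^*L-\delta e$ is pseudo-effective on $\tilde S$. Let $Z+F$ be its Zariski decomposition, with $Z$ nef. Since $\nu^*L\cdot(Z+F)=0$, both $Z$ and $F$ are orthogonal to $\nu^*L$. Thus $F$ is supported on $e$, and $Z\equiv\theta\nu^*L$ by the Hodge index theorem. Pushing down to $C^2$ gives $\theta=1$. Then $F+\delta e\equiv0$, so $\delta=0$.

If $c$ existed, then $(V,\frac12S+P)$ would have a log minimal model $Y$ by Theorem \ref{t-1}. As in the proof of (1)$\implies$(2), on a common resolution $P$ would be a pullback from $Y$, and $S$ would be exceptional$/Y$. So $S$ would be covered by $P$-trivial curves. But it contains only nine such curves.
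\end{proof}

In particular the rate cannot be removed from Theorem \ref{t-1}(3), nor the PQC assumption from Theorem \ref{t-2}.

\begin{proof}[Proof of Theorem \ref{t-4}]
Let $\pi\colon X=\PP(\OO_V\oplus\OO_V(A))\to V$. It has disjoint sections $V_0$ and $V_\infty\sim V_0+\pi^*A$. The divisor $V_\infty$ is nef and big, $H=V_\infty+\pi^*A$ is ample, and $K_X+V_0+V_\infty\sim0$. Put
$$
B=V_0+\tfrac12\pi^*S,\qquad M=2V_\infty+\pi^*P .
$$
Then $(X,B)$ is log smooth and plt, $M$ is nef and big, and
$$
D=K_X+B+M\sim V_\infty+\pi^*D_V
$$
is big. By Theorem \ref{t-2}, it is enough to show that condition (4) of Theorem \ref{t-1} fails.

For an integer $k\ge1$, let $E_k$ be the divisor of the monomial valuation with weight $k$ on $V_0$ and weight $1$ on $\pi^*S$. For divisors $G$ on $V$ we have $\mult_{E_k}\pi^*G=\mult_SG$. Since $V_\infty$ is nef,
\begin{equation}\label{e-up}
\sigma_{E_k}(D+tH)\le\varphi(t).
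\end{equation}
We claim that
\begin{equation}\label{e-low}
\sigma_{E_k}(D)\ge\varphi(1/k).
\end{equation}
Choose a $\Q$-divisor $Q$ on $V$ such that $Q-D_V$ and $D_V+\frac1{2k}A-Q$ are ample. Then $\sigma_{E_k}(D)\ge\sigma_{E_k}(V_\infty+\pi^*Q)$. The right side is computed by the sections of the divisible multiples $m(V_\infty+\pi^*Q)$, because this $\Q$-divisor is big. If $x$ and $y$ define $V_0$ and $V_\infty$, such a section has the form
$$
\sum_{j=0}^mx^jy^{m-j}\pi^*s_j,\qquad s_j\in H^0(V,mQ+jA),
$$
and its order along $E_k$ is $\min_j(kj+\mult_Ss_j)$. If $j\ge m/(2k)$, then $kj\ge m/2\ge m\varphi(1/k)$. If $j<m/(2k)$, then $D_V+\frac1kA-Q-\frac jmA$ is ample, so $\mult_Ss_j\ge m\varphi(1/k)$. This proves \eqref{e-low}.

If condition (4) held, then \eqref{e-up} and \eqref{e-low} would give $\varphi(t)\ge(1-ct)\varphi(1/k)$ for all $k$ and all $t>0$. Letting $k\to\infty$ contradicts Lemma \ref{l-three}.

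For $n>4$, take $X\times\PP^{n-4}$, pull back $B$ and $M$, and add $n-2$ times the hyperplane class to $M$. The adjoint divisor is the sum of the pullbacks of $D$ and a hyperplane. By restriction to a general fibre of the second projection, \eqref{e-up} and \eqref{e-low} hold for the divisors $E_k\times\PP^{n-4}$, and the same argument applies.
\end{proof}

The example depends on its lc centre. We have not settled the corresponding problem for klt pairs in arbitrary dimension.

\begin{quest}
Let $(X,B+M)$ be a projective klt generalised pair with $K_X+B+M$ pseudo-effective. Does $K_X+B+M$ birationally have a Nakayama-Zariski decomposition with nef positive part?
\end{quest}

\end{document}
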